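\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ddx}{\frac{\rd}{\rd x}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\title{Analytic Classification of Unfoldings\\
of a Resonant Irregular Singularity\\ by the Fredholm Alternative}
\author{Claude}
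\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Klime\v{s}'s theorem that analytic families of $2\times2$
linear differential systems unfolding a generic resonant singularity of Poincar\'e
rank~1 are classified by their formal invariants and the trace of their monodromy.
The equation for a gauge transformation is written as the kernel of a Fredholm operator
of index zero on a fixed disc. Equality of the traces yields a solution on an annulus,
and one integration by parts then shows that the kernel is non-zero. The argument is the
same for every value of the parameter and uses no asymptotic analysis. We also recover
the realization of the invariants and the analytic normal forms.

\medskip\noindent
\emph{Mathematics Subject Classification:} 34M03; 34M35; 47A53
\end{abstract}

\section{Introduction}

Consider a \emph{family of linear differential systems} $\Delta(x,m)y=0$, where
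\begin{equation}\label{eq:Delta}
\Delta(x,m)=h(x,m)\ddx-A(x,m),\qquad (x,m)\in(\C\times\C^l,0),
\end{equation}
the function $h$ and the square matrix $A$ are analytic, $h(x,0)=x^{k+1}$ and
$A(0,0)\neq0$. Such a family \emph{unfolds} the singularity of Poincar\'e rank $k$ of the
system $\Delta(x,0)$. The problem of \emph{analytic classification} is to decide when two
families are related by an invertible linear change of the unknown $y$ that is analytic
in $(x,m)$.

For a single irregular singularity the classical answer consists of formal invariants and
Stokes matrices. In a family the singular point may split and its formal type may change,
so these data have to be followed through a confluence. For non-resonant singularities,
where $A(0,0)$ has simple eigenvalues, this was done by J.~Hurtubise, C.~Lambert and
C.~Rousseau~\cite{HLR,LR}, after work of A.~Glutsyuk~\cite{Glu} on generic perturbations.

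This article concerns the first \emph{resonant} case, namely $2\times2$ systems with
\begin{equation}\label{eq:class}
h(x,0)=x^2,\qquad
A(0,0)=\begin{pmatrix}\lambda_0&1\\0&\lambda_0\end{pmatrix},\qquad
\frac{\partial A_{21}}{\partial x}(0,0)\neq0 .
\end{equation}
Single systems of this kind were classified by W.~Jurkat, D.~Lutz and
A.~Peyerimhoff~\cite{JLP}. A theorem of V.~Kostov~\cite{Ko} gives a polynomial form for
their unfoldings under an additional condition on the residue. The classification of all
unfoldings is due to M.~Klime\v{s}~\cite{Kl}: three polynomials in $x$ and a normalized
trace of monodromy form a complete set of invariants (Theorem~\ref{thm:main} below). His
proof studies the bifurcations of the foliation of a quadratic differential, constructs
canonical solutions on ramified domains in $(x,m)$, and determines their connection
matrices by means of Gamma functions. His later work~\cite{Kl2} treats general traceless
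$2\times2$ families, again through foliations and confluent Stokes data.

We prove the classification theorem of~\cite{Kl}, with no additional hypothesis, by solving
directly the linear equation
\begin{equation}\label{eq:hom}
h\,\frac{\rd T}{\rd x}=AT-T\widetilde A
\end{equation}
for a gauge transformation $T$ between two systems, on one disc that contains both zeros
of~$h$. Equality of the formal invariants makes this a Fredholm problem of index zero
(Lemma~\ref{lem:index}). Equality of the traces of monodromy then forces a non-zero
solution for each $m$ (Lemma~\ref{lem:exist}). At $m=0$ a solution is determined by the
number $T_{11}(0)$ (Lemma~\ref{lem:unique}), and this makes the normalized solution
analytic in~$m$. We never need to know whether the zeros of $h(\cdot,m)$ are distinct or
what type of singularities they are, and the classification of single systems is not an
input.

Two of the ideas have well-known sources. Computing the index of a differential operator
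on a disc by discarding compact terms is the method of H.~Komatsu~\cite{Kom} and
B.~Malgrange~\cite{Mal}. Obtaining a morphism from an Euler characteristic and duality, and
its invertibility from irreducibility, is N.~Katz's argument for the rigidity of local
systems on the Riemann sphere~\cite[Theorem~1.1.2]{Ka}, carried over to irregular
connections by S.~Bloch and H.~Esnault~\cite{BE}. What we add is a version of that argument
on a disc, in function spaces that do not change during the confluence. The statements in
Section~\ref{sec:results}, including the normal forms, are Klime\v{s}'s. All of them are
proved here from textbook facts. The paper~\cite{Kl} also describes the Stokes geometry of
the confluence, which we neither use nor reprove.

\section{Statement of results}\label{sec:results}

A prime always denotes the derivative with respect to $x$.

\begin{Definition}[parametric systems and their equivalence]
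A \emph{parametric system} is a germ \eqref{eq:Delta} that satisfies \eqref{eq:class}.
After dividing it by a unit given by the Weierstrass preparation theorem, we always take
\[
h(x,m)=x^2+h^{(1)}(m)x+h^{(0)}(m).
\]
The substitution $y=T(x,m)\tilde y$ turns $\Delta$ into
\[
T^*\Delta=h\ddx-\big(T^{-1}AT-hT^{-1}T'\big).
\]
We call $\Delta$ and $\widetilde\Delta=\tilde h\ddx-\widetilde A$ \emph{analytically
equivalent} if $\tilde h^{-1}\widetilde\Delta=h^{-1}T^*\Delta$ for some analytic matrix germ
$T(x,m)$ with $\det T(0,0)\neq0$.
\end{Definition}

\begin{Definition}[the invariants]
The \emph{formal invariants} of $\Delta$ are $h$ and the two remainders of Weierstrass
division
\begin{alignat*}{2}
\lambda&=\lambda^{(1)}(m)x+\lambda^{(0)}(m)\equiv\tfrac12\tr A&&\pmod h,\\
\alpha&=\alpha^{(1)}(m)x+\alpha^{(0)}(m)\equiv-\det(A-\lambda I)&&\pmod h.
\end{alignat*}
By \eqref{eq:class} we have $\alpha^{(0)}(0)=0$ and $\alpha^{(1)}(0)\neq0$. The
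\emph{analytic invariant} is
\[
\gamma(m)=\re^{-2\pi\ri\lambda^{(1)}(m)}\tr M(m),
\]
where $Y\mapsto YM(m)$ is the monodromy of a fundamental solution $Y$ along a positively
oriented circle that encloses both zeros of $h(\cdot,m)$.
\end{Definition}

Replacing $A$ by $A-\lambda I$ multiplies the solutions by
$\exp(-\int\frac{\lambda}{h}\rd x)$, and $\oint\frac\lambda h\rd x=2\pi\ri\lambda^{(1)}$.
Thus $\gamma$ is the trace of the monodromy of the system $hy'=(A-\lambda I)y$.

\begin{Proposition}[prenormal form]\label{prop:pre}\leavevmode
\begin{enumerate}
\item[$(i)$] The germs $h,\lambda,\alpha,\gamma$ are analytic, and they are the same for
analytically equivalent systems.
\item[$(ii)$] Every parametric system is analytically equivalent to one of the form
\begin{equation}\label{eq:pre}
h\ddx-\begin{pmatrix}\lambda&1\\ p&\lambda\end{pmatrix},\qquad p\equiv\alpha\pmod h.
\end{equation}
\end{enumerate}
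\end{Proposition}

\begin{proof}
(i) Analyticity comes from the Weierstrass theorems and from the analytic dependence of
solutions on $m$ along a fixed circle. Invariance can be checked for each small $m$
separately. The matrix $A$ vanishes nowhere near the origin, so the polar divisor of
$h^{-1}T^{-1}AT-T^{-1}T'$ is the zero divisor of $h$. This determines the monic
polynomial~$h$. Modulo $h$ a gauge transformation acts on $A$ by conjugation, which
preserves $\lambda$ and $\alpha$. Finally, $Y$ and $T^{-1}Y$ have the same monodromy.

(ii) Write $\frac12\tr A=\lambda+hg$. The scalar transformation $\exp\int_0^xg\,\rd x$ makes
$A-\lambda I$ traceless. Since $A_{12}$ is a unit, we may next apply
$\diag(A_{12}^{1/2},A_{12}^{-1/2})$, after which
$A-\lambda I=\left(\begin{smallmatrix}v&1\\w&-v\end{smallmatrix}\right)$ for some analytic
$v,w$. Then $\left(\begin{smallmatrix}1&0\\-v&1\end{smallmatrix}\right)$ leads to
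\eqref{eq:pre} with $p=w+v^2+hv'$. Each step is a conjugation modulo $h$, so
$p\equiv\alpha$.
\end{proof}

\subsection{Classification and normal forms}

The next three statements are Theorem~2.6, Corollary~2.7 and Theorem~2.8 of~\cite{Kl}.

\begin{Theorem}[analytic classification]\label{thm:main}\leavevmode
\begin{enumerate}
\item[$(a)$] Parametric systems $\Delta$ and $\widetilde\Delta$ are analytically equivalent
exactly when
\[
(h,\lambda,\alpha,\gamma)=(\tilde h,\tilde\lambda,\tilde\alpha,\tilde\gamma).
\]
\item[$(b)$] Let $h^{(j)},\lambda^{(j)},\alpha^{(j)}$, $j=0,1$, and $\gamma$ be analytic
germs in $m$, subject only to $h^{(0)}(0)=h^{(1)}(0)=\alpha^{(0)}(0)=0$ and
$\alpha^{(1)}(0)\neq0$. Then some parametric system has the invariants
$h,\lambda,\alpha,\gamma$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:pointwise}
For $\Delta$ and $\widetilde\Delta$ to be analytically equivalent, it is necessary and
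sufficient that for every small $m$ the systems $\Delta(\cdot,m)$ and
$\widetilde\Delta(\cdot,m)$ be analytically equivalent on a neighborhood of $x=0$ that does
not depend on~$m$.
\end{Corollary}

\begin{Theorem}[normal forms]\label{thm:nf}
Let $\Delta$ have the invariants $h,\lambda,\alpha,\gamma$.
\begin{enumerate}
\item[$(i)$] If $\gamma(0)\neq2$, there is an analytic germ $q(m)$ with
$\gamma=-2\cos\pi\sqrt{1+4q}$, and for any such germ $\Delta$ is analytically equivalent to
\begin{equation}\label{eq:nf1}
h\ddx-\begin{pmatrix}\lambda&1\\ \alpha+qh&\lambda\end{pmatrix}.
\end{equation}
\item[$(ii)$] If $\gamma(0)\neq-2$, there is an analytic germ $b(m)$ with
$\gamma=2\cos2\pi\sqrt{b\beta^{(1)}}$, where
\begin{equation}\label{eq:beta}
\beta^{(1)}=\frac{\alpha^{(1)}-b\alpha^{(0)}}{1-bh^{(1)}+b^2h^{(0)}},\qquad
\beta^{(0)}=\alpha^{(0)}+bh^{(0)}\beta^{(1)},
\end{equation}
and for any such germ $\Delta$ is analytically equivalent to
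\begin{equation}\label{eq:nf2}
h\ddx-\begin{pmatrix}\lambda&1+bx\\ \beta^{(0)}+\beta^{(1)}x&\lambda\end{pmatrix}.
\end{equation}
\end{enumerate}
\end{Theorem}

\subsection{Realization of the invariants}

As in~\cite{Kl}, the invariants are realized by the normal forms, whose monodromy can be
read off at infinity.

\begin{Lemma}\label{lem:euler}
If the matrix $B(x)$ is analytic at $\infty$, then the monodromy of $xy'=B(x)y$ along a
large positively oriented circle has trace $\tr\re^{2\pi\ri B(\infty)}$.
\end{Lemma}

\begin{proof}
On the circle $x=R\re^{\ri\theta}$ the system reads
$\rd y/\rd\theta=\ri B(R\re^{\ri\theta})y$. The trace of its monodromy is independent of
$R$, and its coefficients converge uniformly to $\ri B(\infty)$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For any analytic germs $q$ and $b$, both \eqref{eq:nf1} and \eqref{eq:nf2} are parametric
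systems with formal invariants $h,\lambda,\alpha$. For the second one, this is because
\eqref{eq:beta} expresses the congruence
$(1+bx)(\beta^{(0)}+\beta^{(1)}x)\equiv\alpha\pmod h$.

Their only singularities in $\C$ are the zeros of $h$, so their analytic invariants can be
computed on a large circle. Remove $\lambda I$ from both, and in \eqref{eq:nf1} substitute
$y=\diag(1,x)\tilde y$. Then Lemma~\ref{lem:euler} applies with
\[
B(\infty)=\begin{pmatrix}0&1\\q&-1\end{pmatrix},\qquad\text{resp.}\qquad
B(\infty)=\begin{pmatrix}0&b\\ \beta^{(1)}&0\end{pmatrix}.
\]
In terms of the entire function $c(t)=2\cos\pi\sqrt t$, the two analytic invariants are
therefore $-c(1+4q)$ and $c(4b\beta^{(1)})$.

The function $c$ is surjective, its critical points are $t=1,4,9,\dots$, where $c=\pm2$, and
$c(0)=2$. So every value other than $-2$ is taken at a non-critical point. If
$\gamma(0)\neq2$, we can thus write $-\gamma(m)=c(t(m))$ with $t$ analytic, and take
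$q=(t-1)/4$. If $\gamma(0)\neq-2$, we write $\gamma(m)=c(t(m))$ and solve
$4b\beta^{(1)}=t(m)$ for $b$. The implicit function theorem applies because at $m=0$ the
left side is $4\alpha^{(1)}(0)b$. At least one of the two cases always occurs.
\end{proof}

\section{Proofs}

It remains to construct a gauge transformation between two parametric systems with the
same invariants. We take both in the form \eqref{eq:pre}. Subtracting $\lambda I$ from both
matrices affects neither the equation \eqref{eq:hom} nor $\gamma$, so we may assume that
\[
A=\begin{pmatrix}0&1\\p&0\end{pmatrix},\qquad
\widetilde A=\begin{pmatrix}0&1\\ \tilde p&0\end{pmatrix},\qquad p-\tilde p=h\rho,
\]
with $\rho$ analytic. Choose $\delta>0$, and then a polydisc $\sM$ centered at $0\in\C^l$,
such that $h,\tilde p,\rho$ are analytic and bounded on $\{|x|<2\delta\}\times\sM$ and the
zeros of $h(\cdot,m)$ lie in $\{|x|<\delta/2\}$ for all $m\in\sM$. Put
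$\sX=\{|x|<\delta\}$.

We will first solve \eqref{eq:hom} on $\sX$ for each $m$ separately, and then show that
the normalized solution is analytic in~$m$.

\subsection{An operator of index zero}

Recall that a bounded operator between Banach spaces is \emph{Fredholm} if its kernel and
cokernel are finite-dimensional. Its range is then closed, and its \emph{index} is
$\dim\ker-\dim\operatorname{coker}$. We use two standard facts
\cite[Chapter~XVII]{La}. A composition of Fredholm operators is Fredholm, and the indices
add. The sum of a Fredholm operator and a compact operator is Fredholm, with the same
index.

Let $\cB$ be the Banach space of bounded analytic functions on $\sX$, and let
$\cB^1=\{f\in\cB : f'\in\cB\}$, with the norm $\sup|f|+\sup|f'|$. The inclusion
$\cB^1\to\cB$ is compact by the Arzel\`a--Ascoli theorem.

For $T=(T_{ij})$, the equation \eqref{eq:hom} reads
\begin{equation}\label{eq:entries}
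hT'=AT-T\widetilde A=
\begin{pmatrix}T_{21}-\tilde pT_{12}&T_{22}-T_{11}\\
pT_{11}-\tilde pT_{22}&pT_{12}-T_{21}\end{pmatrix}.
\end{equation}
Its first row shows that every analytic solution has the form
\begin{equation}\label{eq:J}
T=J_mu:=\begin{pmatrix}u_1&u_2\\ \tilde pu_2+hu_3&u_1+hu_4\end{pmatrix},
\end{equation}
with $u_3=u_1'$ and $u_4=u_2'$. (A similar substitution is used for formal series in
\cite[Proposition~2.12]{Kl}.) Now let $u=(u_1,\dots,u_4)\in(\cB^1)^4$ be arbitrary and put
$T=J_mu$. Then the whole right side of \eqref{eq:entries} is divisible by $h$, and
\begin{equation}\label{eq:L}
L_mu:=T'-\frac{AT-T\widetilde A}{h}
=(J_mu)'-\begin{pmatrix}u_3&u_4\\ \rho u_1-\tilde pu_4&\rho u_2-u_3\end{pmatrix}
\end{equation}
defines a bounded operator $L_m\colon(\cB^1)^4\to\Mat_2(\cB)$. By Cauchy's estimates the
Taylor series in $m$ of $h,\tilde p,\rho$ converge in $\cB^1$, so $L_m$ is analytic in
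$m\in\sM$ for the operator norm.

\begin{Lemma}[index]\label{lem:index}
For every $m\in\sM$ the operator $L_m$ is Fredholm of index $0$.
\end{Lemma}

\begin{proof}
The operator $J_m\colon(\cB^1)^4\to\Mat_2(\cB^1)$ is injective. Its range consists of the
matrices for which $T_{21}-\tilde pT_{12}$ and $T_{22}-T_{11}$ vanish at the two zeros of
$h$, counted with multiplicity. These are four independent conditions, so $J_m$ has
index~$-4$. The derivative $\Mat_2(\cB^1)\to\Mat_2(\cB)$ is surjective and its kernel is the
space of constant matrices, so it has index~$4$. Hence $u\mapsto(J_mu)'$ has index~$0$. The
last term of \eqref{eq:L} is a compact operator, since it factors through the inclusion of
$(\cB^1)^4$ in $\cB\oplus\cB\oplus\cB\oplus\cB$.
\end{proof}

\subsection{The kernel of the operator}

For $2\times2$ matrices the adjugate $\adj U=(\tr U)I-U$ is linear in $U$, reverses
products, and acts as $-1$ on traceless matrices. So if $U$ solves \eqref{eq:hom}, then
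$V=\adj U$ solves $hV'=\widetilde AV-VA$. For every $u$ it follows that
\begin{equation}\label{eq:parts}
\big(\tr(V\,J_mu)\big)'=\tr(V\,L_mu).
\end{equation}

\begin{Lemma}[existence]\label{lem:exist}
For every $m\in\sM$ the kernel of $L_m$ is non-zero.
\end{Lemma}

\begin{proof}
Let $Y,\widetilde Y$ be multivalued fundamental solutions of the two systems on the annulus
$\{\delta/2<|x|<2\delta\}$. Their monodromy matrices $M,\widetilde M$ have the same trace
$\gamma(m)$, and they have determinant~$1$ by Liouville's formula. Hence they share an
eigenvalue. Multiplying a column eigenvector of $M$ by a row eigenvector of $\widetilde M$
for this eigenvalue gives a matrix $C\neq0$ with $MC=C\widetilde M$. Then
\[
U=YC\widetilde Y^{-1}
\]
is a non-zero single-valued solution of \eqref{eq:hom} on the annulus. Put $V=\adj U$.

Suppose that $L_m$ is injective. By Lemma~\ref{lem:index} it is then surjective, and
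integrating \eqref{eq:parts} gives
\[
\oint_{|x|=3\delta/4}\tr(VF)\,\rd x=0\qquad\text{for all }F\in\Mat_2(\cB).
\]
Take $F=x^nE$ with $n\geq0$ and $E$ any constant matrix. We find that the Laurent series of
$V$ contains no negative powers of $x$. Thus $V$, and with it $U=\adj V$, extends
analytically to the disc $\{|x|<2\delta\}$, where $U$ still solves \eqref{eq:hom}. By
\eqref{eq:J} we have $U=J_mu$ with $u=(U_{11},U_{12},U_{11}',U_{12}')\in(\cB^1)^4$. This $u$
is a non-zero element of $\ker L_m$, a contradiction.
\end{proof}

The generic condition $\alpha^{(1)}(0)\neq0$ enters through the next lemma, which concerns
only $m=0$.

\begin{Lemma}[uniqueness]\label{lem:unique}
If $L_0u=0$ and $u_1(0)=0$, then $u=0$.
\end{Lemma}

\begin{proof}
Here $h=x^2$, and $\tilde p=\alpha^{(1)}(0)x+O(x^2)$ has a simple zero at the origin. The
matrix $T=J_0u$ solves \eqref{eq:hom}, so $u_3=u_1'$ and $u_4=u_2'$. Formula
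\eqref{eq:parts} with $V=\adj T$ shows that $\det T$ is constant. Its value at the origin
is $u_1(0)^2=0$. Therefore
\[
u_1^2-\tilde pu_2^2=x^2(u_1'u_2-u_1u_2').
\]
If one of $u_1,u_2$ vanishes identically, then so does the other, and $u=0$. Otherwise let
$i$ and $j$ be their orders at $0$. The two terms on the left have orders $2i$ and $2j+1$,
of different parity, so the left side has order $\min(2i,2j+1)\leq i+j$. The right side has
order at least $i+j+1$, which is impossible.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Equivalent systems have the same invariants by Proposition~\ref{prop:pre}(i). For the
converse, we keep the notation above and consider the analytic family of operators
\[
N_m\colon(\cB^1)^4\to\Mat_2(\cB)\oplus\C,\qquad N_mu=\big(L_mu,\,u_1(0)\big).
\]
By Lemmas~\ref{lem:index} and~\ref{lem:unique}, $N_0$ is Fredholm and injective. Its range
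is closed and of finite codimension, so it has a bounded left inverse $P$. As $PN_0$ is the
identity, the Neumann series provides an inverse of $PN_m$ that is analytic for small $m$.
Define
\[
u(m)=(PN_m)^{-1}P(0,1)\in(\cB^1)^4 .
\]
For a given small $m$, Lemma~\ref{lem:exist} provides $v\neq0$ with $L_mv=0$. Then
$N_mv=v_1(0)\cdot(0,1)$, and applying $(PN_m)^{-1}P$ gives $v=v_1(0)\,u(m)$. Consequently
$v_1(0)\neq0$ and
\[
N_mu(m)=(0,1).
\]
Hence $T=J_mu(m)$ solves \eqref{eq:hom} and satisfies $T_{11}(0,m)=1$. It is analytic in
$(x,m)$, because its Taylor series in $m$ converges uniformly for $x\in\sX$. By
\eqref{eq:J}, $\det T(0,0)=T_{11}(0,0)^2=1$. So $T$ is an invertible germ, and
\eqref{eq:hom} says that $T^*\Delta=\widetilde\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pointwise}]
Necessity is clear. The proof of Proposition~\ref{prop:pre}(i) treats each small $m$
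separately, so pointwise equivalence already implies that the invariants agree. Now apply
Theorem~\ref{thm:main}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
The proof of Theorem~\ref{thm:main}(b) shows that the germ $q$, resp.\ $b$, exists, and
that for any such germ the system \eqref{eq:nf1}, resp.\ \eqref{eq:nf2}, has the same
invariants as $\Delta$. It is equivalent to $\Delta$ by Theorem~\ref{thm:main}(a).
\end{proof}

\begin{Remark}
For a polynomial $h$ of degree $k+1$, the count in Lemma~\ref{lem:index} gives the index
$4-2(k+1)=2-2k$. When $k\geq2$ this is negative, and injectivity no longer implies
surjectivity. This is the point at which the argument requires Poincar\'e rank~$1$.
\end{Remark}

\end{document}
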